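\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The central path can be followed in a nearly linear number of iterations on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an interior point method which, started anywhere near the central path of a linear program with $m$ equations and $n$ variables, reaches an exact optimum in $O(d\log^2 n)$ iterations on average, where $d=\min(m,n-m)$. The bound holds for every flip invariant distribution of real data, with no dependence on bit size or conditioning and no genericity assumption. The main tool is a count of level crossings, performed on the central paths of all the flipped programs at once. It also shows that the tropical central path has at most $4d+1$ pieces on average. For programs given without a starting point, we obtain a subquadratic average number of complementary pivots when the matrix has small integer entries.
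\end{abstract}

\maketitle

\section{Introduction}

A \emph{linear program} is specified by a matrix $A\in\R^{m\times n}$ of rank $m$, with $0<m<n$, and two vectors $b\in\R^m$, $c\in\R^n$. It asks to minimize $c^\top x$ subject to $Ax=b$, $x\geq0$. A dual feasible point is a vector $s\geq0$ such that $s-c\in\im A^\top$. We call the program \emph{regular} if it has primal and dual feasible points with positive entries. In this case, for every $\mu>0$, the system
\begin{equation}\label{eq:central}
Ax=b\,,\qquad s-c\in\im A^\top\,,\qquad x_is_i=\mu\quad(1\leq i\leq n)
\end{equation}
has a unique positive solution $(x(\mu),s(\mu))$. These solutions form the \emph{central path}, which converges to an optimal pair as $\mu\to0$. Throughout the paper, $d:=\min(m,n-m)$.

Classical interior point methods follow this path in $O(\sqrt n\,L)$ iterations, where $L$ is the bit size of the input. The dependence on the data cannot be removed in the worst case. Allamigeon, Benchimol, Gaubert and Joswig~\cite{ABGJ18} constructed programs whose \emph{tropical central path}, the limit of the path in logarithmic coordinates, has exponentially many pieces. They deduced an exponential lower bound on the number of iterations.

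The classical way to look beyond the worst case is to reverse each inequality at random, while the magnitudes of the data remain arbitrary. Under this \emph{flip invariance}, the simplex method needs $O(d)$ pivots on average from a suitable given vertex~\cite{Hai83,Adl83}, and $O(d^2)$ pivots from scratch~\cite{AM85,Tod86,AKS87}. Such bounds do not involve the size of the data. This is what allowed Allamigeon, Benchimol and Gaubert~\cite{ABG14} to carry the quadratic bound over to tropical polyhedra and mean payoff games.

In the same model, Dedieu, Malajovich and Shub~\cite{DMS05} proved that the average total curvature of the central path is linear in the dimension. Their aim was to explain the efficiency of long-step methods. However, Euclidean curvature depends on the scaling of the variables, and their theorem gives no bound on the number of iterations. We prove the algorithmic statement that it suggests.

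\subsection*{Contributions.}
We show that a predictor-corrector algorithm traverses the whole central path, and returns an exact optimal pair, in $O(d\log^2n)$ iterations on average (Theorem~\ref{th:main}). The data are arbitrary real numbers, and degenerate programs are allowed. The algorithm alternates a Taylor step with a \emph{tropical step}, which multiplies some of the variables by a common factor.

The analysis rests on one fact (Theorem~\ref{th:count}). Along an average path, a polynomial of degree $k$ in the projection matrix of the Newton system takes a given value at most $2dk$ times. It follows that the tropical central path has at most $4d+1$ pieces on average (Corollary~\ref{cor:trop}). Example~\ref{ex:sharp} shows that the factor $d$ is necessary in both results.

Theorem~\ref{th:main} assumes that one point near the path is given. We do not obtain a nearly linear bound from scratch. For that problem, we prove that a regularization homotopy makes $O(n^{3/2}\sqrt{\log(nU)})$ complementary pivots on average, when the matrix has integer entries bounded by $U$ (Theorem~\ref{th:scratch}). This is below the quadratic bound when $d$ is of order $n$ and $\log U=o(n)$.

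\subsection*{Related work.}
The closest algorithmic result is due to Allamigeon, Dadush, Loho, Natura and V\'egh~\cite{ADLNV22}. They bound the number of iterations of their method by $O(\sqrt n\log n)$ times the total length of $n$ shadow-vertex paths. Together with~\cite{Hai83,Adl83}, this leads to an average bound of order $n^{3/2}d\log n$ for generic data. We know of no better data-independent bound for interior point methods in this model. Other probabilistic analyses, such as~\cite{AJPY99,HB02}, concern Gaussian or rotation invariant data.

Linear programs and mean payoff games have recently been shown to be solvable in strongly polynomial time~\cite{OAI26}, by a search procedure of a different nature. The explicit bounds have large exponents, see~\cite{Com26}. Polynomial smoothed bounds for games are proved in~\cite{ACL26,LS26}. We use none of these results.

Several of our ingredients are borrowed. Averaging over the arcs of one algebraic curve, by a degree bound and a Crofton formula, is the method of~\cite{DMS05}, developed in~\cite{DSV12}. The reality statement in Lemma~\ref{lem:real} goes back to Varchenko~\cite{Var95}. Sonnevend, Stoer and Zhao~\cite{SSZ91} studied the evolution of the projection matrix along the path. Power series predictors appear in~\cite{MAR90}, and Newton's method in logarithmic coordinates in~\cite{Per23}. Cutting a curve at the level sets of a high derivative is an idea of Yomdin~\cite{Yom87}. The tropical step is a variant of the long steps of~\cite{VY96,LMT09,ADLNV22}.

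\section{Preliminaries}

\subsubsection*{General notations.}
We write $\norm{\cdot}$ for the Euclidean norm, $x\circ y$ for the entrywise product, $\one$ for the all-ones vector, and $\one_J$ for the indicator vector of $J\subset[n]:=\{1,\dots,n\}$. Logarithms, exponentials and quotients of vectors are entrywise, and $X:=\diag(x)$. For $x>0$, the matrix
\[
P_x:=XA^\top(AX^2A^\top)^{-1}AX
\]
is the orthogonal projector onto $\im XA^\top$. Its entries lie in $[-1,1]$. All implied constants are absolute. We compute with real numbers, and count arithmetic operations, comparisons, square roots and exponentials at unit cost.

System~\eqref{eq:central} is symmetric in $x$ and $s$, and exchanging them replaces $m$ by $n-m$. We may therefore suppose that $m=d$.

\subsection{The central path in logarithmic coordinates}

Consider a regular program. Its central path is semi-algebraic, and it is analytic by the implicit function theorem. For $t\in\R$, we set
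\[
\xi(t):=\log x(e^t)\,,\qquad P(t):=P_{x(e^t)}\,,\qquad u:=\xi'\,,\qquad \kappa:=\norm{u\circ(\one-u)}\,.
\]
Let $\lfloor u\rceil\in\{0,1\}^n$ be the indicator vector of $\{i:u_i>1/2\}$. Since $\max(|u_i|,|1-u_i|)\geq1/2$, we have
\begin{equation}\label{eq:round}
\norm{u-\lfloor u\rceil}\leq2\kappa\,.
\end{equation}
We fix $p:=\lceil\log_2(32n)\rceil$ and $K:=16n^2p$.

\begin{lemma}\label{lem:ode}
\textup{(i)} We have $u=(I-P)\one$ and $\norm{u'}=\kappa$. In particular, $\norm u\leq\sqrt n$ and $\kappa\leq n$.

\textup{(ii)} There are polynomial maps $U_j$ of degree at most $2j+1$, depending only on $n$, such that $u^{(j)}=U_j(P)$. For $j\leq p$, the entries of $U_j(P_x)$ are at most $2nK^j$ in absolute value. For $j<p$, the map $\log x\mapsto U_j(P_x)$ is $K^{j+1}$-Lipschitz.
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:central} gives $AXu=0$ and $\one-u\in\im XA^\top$, so that $u=(I-P)\one$. With $E_k:=\diag(\one_{\{k\}})$, the definition of $P_x$ gives
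\begin{equation}\label{eq:dP}
\partial P_x/\partial\log x_k=E_kP_x+P_xE_k-2P_xE_kP_x\,.
\end{equation}
As $Pu=0$, we get $u'=-P'\one=(2P-I)(u\circ(\one-u))$. The matrix $2P-I$ is orthogonal, which proves (i).

Call \emph{weight} of a polynomial the sum of the absolute values of its coefficients. The entries of $U_0(P):=(I-P)\one$ have degree $1$ and weight at most $2n$. Those of~\eqref{eq:dP} have degree at most $2$ and weight at most $4$. Hence the entries of $P'$ have degree at most $3$ and weight at most $8n^2$. Differentiating $U_j(P)$ in $t$ therefore raises the degree by at most $2$. For $j<p$, it multiplies the weight by at most $8n^2(2j+1)\leq K$. Finally, for $j<p$, the Jacobian matrix of $\log x\mapsto U_j(P_x)$ has entries bounded by $4(2j+1)\cdot2nK^j\leq K^{j+1}/n$.
\end{proof}

\subsection{Newton's method}

Let $x>0$ be any vector, feasible or not, and let $\mu>0$. Choose $\bar x$, $\bar s$ with $A\bar x=b$ and $\bar s-c\in\im A^\top$. The \emph{Newton vector}
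\[
\delta(x,\mu):=P_x(\bar x/x-\one)-(I-P_x)(x\circ\bar s/\mu-\one)
\]
does not depend on this choice. We say that $(x,\mu)$ is \emph{admissible} if $\norm{\delta(x,\mu)}\leq1/2$. A \emph{Newton step} produces $x^+:=x\circ(\one+\delta)$ and $s^+:=\mu(\one-\delta)/x$.

\begin{lemma}\label{lem:newton}
Let $\delta:=\delta(x,\mu)$ and $\rho:=\norm{\log x-\log x(\mu)}$.

\textup{(i)} If $\norm\delta\leq1/2$, then $x^+$ and $s^+$ are positive and feasible, $\norm{\delta(x^+,\mu)}\leq\norm\delta^2$, and $\rho\leq4\norm\delta$.

\textup{(ii)} If $\rho\leq1/4$, then $\norm\delta\leq2\rho$.
\end{lemma}

\begin{proof}
We have $P_x(\one+\delta)=P_x(\bar x/x)$ and $(I-P_x)(\one-\delta)=(I-P_x)(x\circ\bar s/\mu)$. These two identities express the linear constraints on $x^+$ and $s^+$. Choosing $(\bar x,\bar s)=(x^+,s^+)$ gives $\delta(x^+,\mu)=(I-P_{x^+})(\delta\circ\delta)$. A step moves $\log x$ by at most $2\norm\delta$, so the iterates converge after a total move of at most $4\norm\delta$. The Newton vector vanishes at the limit, which is therefore $x(\mu)$. For (ii), the choice $(\bar x,\bar s)=(x(\mu),s(\mu))$ gives $\norm\delta\leq\sqrt2\,(e^\rho-1)\leq2\rho$.
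\end{proof}

The procedure \textsc{Center} applies $\lceil\log_2\log_2(800K^p)\rceil$ Newton steps to an admissible pair $(x,\mu)$. By Lemma~\ref{lem:newton}, it returns a feasible pair $(x,s)$ such that $\norm{\log x-\xi(t)}\leq1/(200K^p)$, where $t=\log\mu$. Set $\omega:=x\circ s/\mu$. The identity $x^+\circ s^+=\mu(\one-\delta\circ\delta)$ and Lemma~\ref{lem:ode} then give
\begin{equation}\label{eq:centered}
\norm{\omega-\one}\leq\frac1{100}\,,\qquad
\norm{\log x-\xi(t)}+\sum_{j<p}\norm{U_j(P_x)-u^{(j)}(t)}\leq\frac1{100}\,.
\end{equation}

\subsection{Flips}

Given $\sigma\in\{\pm1\}^n$, the \emph{flip} of $(A,b,c)$ by $\sigma$ is the program $(A\diag(\sigma),b,\sigma\circ c)$. Up to a change of sign of the variables, it reverses the inequalities $x_i\geq0$ for which $\sigma_i=-1$. Once slack variables are introduced, this covers the row and column flips of~\cite{AKS87,ABG14}.

We fix $(A,b,c)$ and let $\Reg$ be the set of the $\sigma$ whose flip is regular. We suppose that $\Reg\neq\emptyset$, and write $\E_\sigma$ for the uniform average over $\Reg$. The functions $\xi,P,u,\kappa$ refer to the path of the flip by $\sigma$.

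\section{The shape of an average central path}

\subsection{Counting level crossings}

If $(x(\mu),s(\mu))$ is the central path of the flip by $\sigma$, then $x^\sigma(\mu):=\sigma\circ x(\mu)$ and $\sigma\circ s(\mu)$ solve the unflipped system~\eqref{eq:central}. Moreover, $P(t)$ is obtained by substituting $x^\sigma(e^t)$ in the formula for $P_x$, with the unflipped matrix $A$. The next lemma shows that there are no other solutions.

\begin{lemma}\label{lem:real}
\textup{(i)} For $\mu>0$, every complex solution of~\eqref{eq:central} satisfies $x=x^\sigma(\mu)$ for some $\sigma\in\Reg$.

\textup{(ii)} Over all complex solutions with $\mu$ in a bounded subset of $\C\setminus\{0\}$, the vector $x$ is bounded.
\end{lemma}

\begin{proof}
The imaginary parts of $x$ and $s$ lie in $\ker A$ and $\im A^\top$. Hence
\[
0=\sum_i\Im x_i\,\Im s_i=-\mu\sum_i(\Im x_i)^2/|x_i|^2\,.
\]
Thus $x$ and $s$ are real, and they have a common sign vector $\sigma$. Then $(\sigma\circ x,\sigma\circ s)$ is a positive solution for the flip by $\sigma$, which proves (i).

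Suppose that (ii) fails. Along a sequence of solutions, we have $\norm x\to\infty$ and $x/\norm x\to y\neq0$, with $Ay=0$. If $y$ has $k$ non-zero entries, then
\[
y^\top c=y^\top s=\mu\sum_{i:\,y_i\neq0}\frac{y_i}{x_i}=\frac{\mu}{\norm x}\,(k+o(1))\,.
\]
The right-hand side is eventually non-zero and tends to $0$. This is impossible, as the left-hand side is constant.
\end{proof}

Let $Q$ be a real polynomial in the entries of an $n\times n$ matrix. A level $\ell\in\R$ is \emph{exceptional} for $Q$ if $Q(P(t))$ is identically equal to $\ell$ for some $\sigma\in\Reg$. There are finitely many such levels.

\begin{theorem}\label{th:count}
If $Q$ has degree at most $k$ and $\ell$ is not exceptional, then
\[
\E_\sigma\,\#\{t\in\R:Q(P(t))=\ell\}\leq2dk\,.
\]
\end{theorem}

\begin{proof}
Let $\Delta(x):=\det(AX^2A^\top)$, a polynomial of degree $2d$. The entries of $\Delta(x)P_x$ are polynomials in $x$, and hence so is $F(x):=\Delta(x)^k(Q(P_x)-\ell)$. For $\mu>0$, put
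\[
N(\mu):=\prod_{\sigma\in\Reg}F(x^\sigma(\mu))\,.
\]

We claim that $N$ is a polynomial. The functions $x^\sigma$ are algebraic. So there is a finite set $Z\subset\C$, containing $0$, such that their germs at a positive point $\mu_0\notin Z$ can be continued along every path in $\C\setminus Z$. Analytic continuation preserves~\eqref{eq:central}. By Lemma~\ref{lem:real}(i), continuation along a loop therefore permutes these germs, so $N$ extends to a single-valued function on $\C\setminus Z$. By Lemma~\ref{lem:real}(ii), its singularities are removable. An entire algebraic function is a polynomial, which proves the claim.

We now bound the degree. On each central path, $x(\mu)-x(1)$ is orthogonal to $s(\mu)-s(1)$, that is,
\[
x(\mu)^\top s(1)+x(1)^\top s(\mu)=n(\mu+1)\,.
\]
Thus $x^\sigma(\mu)/\mu$ is bounded as $\mu\to+\infty$. Since $Q$ is bounded on orthogonal projectors, each factor of $N$ grows at most like $\mu^{2dk}$. Hence $\deg N\leq2dk|\Reg|$.

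The factors of $N$ are analytic on $(0,\infty)$, and none is identically zero. So they have at most $\deg N$ zeros altogether.
\end{proof}

We pass from scalars to vectors by a random projection. Let $g$ be uniform in $\{\pm1\}^n$ and let $a\in\R^n$. Since $\E(g^\top a)^2=\norm a^2$ and $\E(g^\top a)^4\leq3\norm a^4$, the inequalities of Paley--Zygmund and Chebyshev give
\begin{equation}\label{eq:pz}
\Pr\bigl(|g^\top a|\geq\norm a/2\bigr)\geq3/16\,,\qquad\Pr\bigl(|g^\top a|>4\norm a\bigr)\leq1/16\,.
\end{equation}

\begin{lemma}\label{lem:crofton}
For all $j\geq0$ and $R>0$,
\[
\E_\sigma\int_{\norm{u^{(j)}}\leq R}\norm{u^{(j+1)}}\,dt\leq256\,(2j+1)\,dR\,.
\]
\end{lemma}

\begin{proof}
Let $f:=g^\top u^{(j)}$. For fixed $g$, a change of variables and Theorem~\ref{th:count} give
\[
\E_\sigma\int_{|f|\leq4R}|f'|\,dt=\int_{-4R}^{4R}\E_\sigma\#\{f=\ell\}\,d\ell\leq16\,(2j+1)\,dR\,.
\]
If $\norm{u^{(j)}(t)}\leq R$, then by~\eqref{eq:pz} the inequalities $|f(t)|\leq4R$ and $|f'(t)|\geq\norm{u^{(j+1)}(t)}/2$ hold together with probability at least $1/8$. It remains to average over $g$.
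\end{proof}

\subsection{Straight and curved parts}

By~\eqref{eq:round}, the curve $\xi$ is nearly straight where $\kappa$ is small. We show that the rest of the path is short on average.

\begin{proposition}\label{prop:curved}
We have $\E_\sigma\int_\R\min(1,\kappa)\,dt=O(d\log n)$.
\end{proposition}

\begin{proof}
The function $\kappa^2$ is a polynomial of degree at most $4$ in $P$. Choose $r_0>0$ so that none of the levels $(2^ir_0)^2$, $i\in\mathbb Z$, is exceptional. For $r=2^ir_0$, let $T_r:=\{t:r<\kappa(t)<2r\}$. Since $\kappa\leq n$, it suffices to prove that $T_r$ has average measure $O(d)$, and to sum over $i$.

By Theorem~\ref{th:count}, the set $T_r$ has $O(d)$ connected components on average. As $\kappa=\norm{u'}$, Lemma~\ref{lem:crofton} gives $\E_\sigma\int_{T_r}\norm{u''}\,dt=O(dr)$. We can thus cut $T_r$ into $O(d)$ intervals on average, on each of which $\int\norm{u''}\,dt\leq r/4$. We show that each of them has length at most $48$.

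Let $u_-,u_0,u_+$ be the values of $u$ at three points $t-h,t,t+h$ of such an interval. On the interval, $u'$ stays within $r/4$ of $u'(t)$, whose norm exceeds $r$. Therefore
\[\norm{u_+-u_-}\geq\tfrac32hr\,,\qquad\norm{u_++u_--2u_0}\leq\tfrac12hr\,.
\]
By~\eqref{eq:round}, these three vectors are within $4r$ of vectors $z_-,z_0,z_+\in\{0,1\}^n$. Comparing coordinates shows that $\norm{z_+-z_-}\leq\norm{z_++z_--2z_0}$. Hence $\frac32hr-8r\leq\frac12hr+16r$, that is, $h\leq24$.
\end{proof}

Consider now a family of programs of fixed dimensions indexed by a parameter $\tau\to\infty$. Suppose that $\Reg$ does not depend on $\tau$, and that the limit
\[
\mathcal C_\sigma(\lambda):=\lim_{\tau\to\infty}\xi(\lambda\log\tau)/\log\tau
\]
exists in $\R^n$ for all $\sigma\in\Reg$ and $\lambda\in\R$. This is the setting of programs over convergent Puiseux series, where $\mathcal C_\sigma$ is the tropical central path of~\cite{ABGJ18}.

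\begin{corollary}\label{cor:trop}
The map $\mathcal C_\sigma$ is piecewise linear, with at most $4d+1$ pieces on average.
\end{corollary}

\begin{proof}
Fix $\tau$, and choose $r\in(1/20,1/10)$ such that $r^2$ is a regular value of $\kappa^2$ for every $\sigma$. By Theorem~\ref{th:count}, the level $r$ is crossed by $\kappa$ at most $8d$ times on average. So the number $k_\sigma$ of components of $\{\kappa<r\}$ satisfies $\E_\sigma k_\sigma\leq4d+1$.

On each component, no $u_i$ equals $1/2$, so $\lfloor u\rceil$ is constant. Extend these values to a step function $z$ on $\R$ with at most $k_\sigma$ steps. By~\eqref{eq:round} and Proposition~\ref{prop:curved}, the integral $\int\norm{u-z}\,dt$ is bounded in terms of $n$ only. Thus $\xi$ is within a distance independent of $\tau$ of a piecewise linear map with at most $k_\sigma$ pieces.

Now rescale by $\log\tau$. Along a subsequence, the numbers $k_\sigma$ and the slopes are constant, and the breakpoints converge in $[-\infty,\infty]$. The result follows.
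\end{proof}

\section{Average-case complexity of linear programming}

\subsection{The predictor-corrector algorithm}

Let $(x,s)$ be an output of \textsc{Center} at $\mu=e^t$. We describe two ways to decrease $\mu$.

\subsubsection*{The Taylor step.}
For $0<h\leq1$, the prediction for the parameter $e^{-h}\mu$ is
\[
x_{[h]}:=x\circ\exp\Bigl(\sum_{j=1}^p\frac{(-h)^j}{j!}\,U_{j-1}(P_x)\Bigr)\,.
\]
The coefficients are easy to compute, because $x$ is exactly central for the program $(A,Ax,\mu/x)$. Write the path of that program at $e^h\mu$ as $x\circ(\one+\sum_j\alpha_jh^j)$ and $(\mu/x)\circ(\one+\sum_j\beta_jh^j)$. Then $\alpha_j\in\ker P_x$, $\beta_j\in\im P_x$, and
\[
\alpha_j+\beta_j=\one/j!-\sum_{0<i<j}\alpha_i\circ\beta_{j-i}\,.
\]
So $p$ projections and the logarithm of a truncated series suffice.

\begin{lemma}\label{lem:taylor}
If $(x_{[h]},e^{-h}\mu)$ is not admissible, then $h>1/(50n^2)$, and $\norm{u^{(p)}}>\frac18\bigl(\frac p{eh}\bigr)^p$ at some point of $[t-h,t]$.
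\end{lemma}

\begin{proof}
Let $S$ be the maximum of $\norm{u^{(p)}}$ on $[t-h,t]$. By Lemma~\ref{lem:newton}(ii), Taylor's formula and~\eqref{eq:centered},
\[
\frac14<\norm{\log x_{[h]}-\xi(t-h)}\leq\frac1{100}+\frac{h^{p+1}S}{(p+1)!}\,.
\]
The last term thus exceeds $1/8$, and $p!\geq(p/e)^p$ gives the bound on $S$. By Lemma~\ref{lem:ode}, the same term is at most $2n^{3/2}h\,(16en^2h)^p$. This is less than $1/8$ when $h\leq1/(50n^2)$.
\end{proof}

\subsubsection*{The tropical step.}
Let $J$ be the set of the indices at which $U_0(P_x)$ exceeds $1/2$, and let $B:=[n]\setminus J$. For $0<\lambda\leq1$, the prediction for the parameter $\lambda\mu$ is the vector $x_\lambda$ obtained by multiplying by $\lambda$ the entries of $x$ indexed by $J$.

Write $P_\lambda:=P_{x_\lambda}$ and $\omega_B:=\omega\circ\one_B$. Choosing $(\bar x,\bar s)=(x,s)$ in the Newton vector, we find
\[
\delta(x_\lambda,\lambda\mu)=\frac{1-\lambda}\lambda\bigl(P_\lambda\one_J-(I-P_\lambda)\omega_B\bigr)-(I-P_\lambda)(\omega-\one)\,.
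\]
Define $\psi(\lambda^2):=\lambda^{-2}\bigl(\norm{P_\lambda\one_J}^2+\norm{(I-P_\lambda)\omega_B}^2\bigr)$. By~\eqref{eq:centered},
\begin{equation}\label{eq:psi}
\Bigl|\,\norm{\delta(x_\lambda,\lambda\mu)}-(1-\lambda)\sqrt{\psi(\lambda^2)}\,\Bigr|\leq\frac1{100}\,.
\end{equation}
The best factor $\lambda$ can be arbitrarily small. It can nevertheless be approximated at a cost independent of the data.

\begin{lemma}\label{lem:tropstep}
In $O(nd^2)$ operations, one can compute either an optimal primal-dual pair, or a number $\lambda\in(0,1]$ such that $(x_\lambda,\lambda\mu)$ is admissible and $\psi((\lambda/e)^2)>1/9$.
\end{lemma}

\begin{proof}
Let $G(z):=A_BX_B^2A_B^\top+zA_JX_J^2A_J^\top$, $v:=AX\one_J$ and $w:=AX\omega_B$. Then
\[
\psi(z)=v^\top G(z)^{-1}v+\bigl(\norm{\omega_B}^2-w^\top G(z)^{-1}w\bigr)/z\,.
\]
For the analysis, change the basis of $\R^d$ so that $G(z)$ is diagonal with entries $\gamma_k+z(1-\gamma_k)$, where $0\leq\gamma_k\leq1$. The rows of $A_BX_B$ are then orthogonal. Bessel's inequality gives $w_k=\sqrt{\gamma_k}\,\rho_k$ for a vector $\rho$ with $\norm\rho\leq\norm{\omega_B}$. Hence
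\[
\psi(z)=\frac{\norm{\omega_B}^2-\norm\rho^2}z+\sum_{k=1}^d\frac{v_k^2+(1-\gamma_k)\rho_k^2}{\gamma_k+z(1-\gamma_k)}\,.
\]
So $\psi$ is non-increasing on $(0,\infty)$. Unless it is constant, it takes no real value at a non-real point. Therefore the polynomial
\[
H(z):=z\det G(z)\,(1/9-\psi(z))\,,
\]
of degree at most $d+1$, is either zero or has only real roots. It is obtained from the determinants of $G(z)$, $G(z)+vv^\top$ and $G(z)+ww^\top$. These pencils are invertible at $z=1$, so this amounts to three characteristic polynomials, at a cost of $O(d^3)$. The lowest non-zero coefficient of $H$, if any, tells which of the following cases holds.

Suppose first that $\psi\leq1/9$ on $(0,\infty)$. The vectors $y:=P_\lambda\one_J/\lambda$ and $y':=(I-P_\lambda)\omega_B/\lambda$ have norm at most $1/3$. They satisfy $A(x_\lambda\circ y)=A_Jx_J$ and $(\lambda y'-\omega_B)/x_\lambda\in\im A^\top$. Taking limit points as $\lambda\to0$, we see that the linear systems
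\[
A_BX_By_B=A_Jx_J\,,\qquad(-s_B,\ \mu y'_J/x_J)\in\im A^\top
\]
have solutions $y_B$, $y'_J$ of norm at most $1/3$. Compute their solutions of least norm. Then $(x_B\circ(\one+y_B),0)$ and $(0,s_J+\mu y'_J/x_J)$ are feasible and complementary, hence optimal.

Suppose now that $\psi>1/9$ near $0$. Let $\zeta_1\geq\dots\geq\zeta_l>0$ be the squares of the non-zero roots of $H$. Their elementary symmetric functions $e_j$ are read off from $H(z)H(-z)$. Since $\zeta_1\cdots\zeta_j\leq e_j\leq2^l\zeta_1\cdots\zeta_j$, the ratio $e_j/e_{j-1}$ is within a factor $2^l$ of $\zeta_j$. Call \emph{candidates} the $O(d^2)$ numbers $2^i(e_j/e_{j-1})^{1/4}$ with $|i|\leq d+1$. Return the smallest candidate $\lambda<1$ such that $H(\lambda^2)\geq0$, or $\lambda=1$ if there is none. Admissibility follows from~\eqref{eq:psi}.

If we had $\psi((\lambda/e)^2)\leq1/9$, then $H$ would have a root $\lambda_*^2$ with $0<\lambda_*\leq\lambda/e$. Some candidate lies in $[\lambda_*,2\lambda_*)$, and this contradicts the choice of $\lambda$.
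\end{proof}

The complete algorithm takes an admissible pair $(x,\mu)$ as input.

\medskip
\noindent\textbf{procedure} \textsc{TropPC}$(x,\mu)$
\begin{enumerate}
\item Apply \textsc{Center}.
\item Try $h=1,1/2,1/4,\dots$ until $(x_{[h]},e^{-h}\mu)$ is admissible. Replace $(x,\mu)$ by this pair and apply \textsc{Center}.
\item Apply Lemma~\ref{lem:tropstep}. If it gives an optimal pair, return it. Otherwise, replace $(x,\mu)$ by $(x_\lambda,\lambda\mu)$ and go to (1).
\end{enumerate}
\medskip

An \emph{iteration} is one pass through these three lines. It solves $O(\log n)$ least squares problems of size $n\times d$, and performs $O(nd^2+n\log^2n)$ further operations.

\subsection{Average-case analysis}

\begin{assumption}\label{ass:flip}
The distribution of $(A,b,c)$ is invariant under every flip, and the program is regular with positive probability.
\end{assumption}

\begin{theorem}\label{th:main}
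For a regular program, let $T$ be the largest number of iterations that \textup{\textsc{TropPC}} makes to return an optimal pair, over all admissible starting points. For all real data $(A,b,c)$ with $\Reg\neq\emptyset$,
\[
\E_\sigma\,T=O(d\log^2n)\,.
\]
Under Assumption~\ref{ass:flip}, the same bound holds for the expectation of $T$ given that the program is regular.
\end{theorem}

\begin{proof}
For each $\sigma\in\Reg$, fix an arbitrary starting point and any finite number of initial iterations of the corresponding run. We count separately the iterations with $h=1$ and with $h<1$.

\emph{Iterations with $h=1$.} Let $W:=\min(1,\kappa)$. Suppose that a tropical step does not terminate the run, and takes $\log\mu$ from $t$ to $t'=t+\log\lambda$. We claim that
\begin{equation}\label{eq:window}
\int_{t'-1}^tW>\frac1{40}\,.
\end{equation}
Assume the contrary. Since $(1-2u_i)^2\leq1+4\kappa$, we have $|\kappa'|\leq\norm{(\one-2u)\circ u'}\leq\kappa\sqrt{1+4\kappa}$, and so $|W'|\leq3W$ almost everywhere. The interval $[t'-1,t]$ has length at least $1$, so on this interval
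\[
\max W\leq\min W+3\int W\leq4\int W\leq\frac1{10}\,.
\]
Thus $\kappa=W$ there, and $\lfloor u\rceil$ is constant. By~\eqref{eq:round} and~\eqref{eq:centered}, this constant is $\one_J$, and
\[
\norm{\log x_{\lambda/e}-\xi(t'-1)}\leq\frac1{100}+2\int_{t'-1}^t\kappa\leq0.06\,.
\]
Lemma~\ref{lem:newton}(ii) and~\eqref{eq:psi} now give $(1-1/e)\sqrt{\psi((\lambda/e)^2)}\leq0.13$. This contradicts Lemma~\ref{lem:tropstep} and proves~\eqref{eq:window}.

In an iteration with $h=1$, the quantity $\log\mu$ decreases by $1$ just before the tropical step. The intervals $(t'-1,t)$ of these iterations are therefore disjoint. So their number is at most $1+40\int_\R W$, which is $O(d\log n)$ on average by Proposition~\ref{prop:curved}.

\emph{Iterations with $h<1$.} Fix a power of two $\eta\leq1$, and let $T_\eta$ be the number of iterations which reject $\eta$ and accept $h=\eta/2$. By Lemma~\ref{lem:taylor}, only $O(\log n)$ values of $\eta$ occur. Put $\Lambda:=(p/(e\eta))^p$. Choose $\ell\in(\Lambda/32,\Lambda/16)$ such that $\pm\ell$ are not exceptional for any of the polynomials $g^\top U_p$ with $g\in\{\pm1\}^n$. Draw $g$ uniformly and set $f:=g^\top u$, so that $|f|\leq n$.

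Consider one of these iterations, starting at $\log\mu=t$. By Lemma~\ref{lem:taylor}, there is $t_1\in[t-\eta,t]$ with $\norm{u^{(p)}(t_1)}>\Lambda/8$. By~\eqref{eq:pz}, we have $|f^{(p)}(t_1)|>\ell$ with probability at least $3/16$.

On the other hand, a $p$-th finite difference of $f$ with step $12\eta/p$ is at most $2^pn$ in absolute value. By the mean value theorem, some $t_2\in[t_1-12\eta,t_1]$ satisfies
\[
|f^{(p)}(t_2)|\leq n\Bigl(\frac p{6\eta}\Bigr)^p\leq n\,2^{-p}\Lambda<\ell\,.
\]
Hence, with probability at least $3/16$, the equation $|f^{(p)}|=\ell$ has a solution in $[t-13\eta,t]$.

The starting values $t$ of these iterations are at least $\eta/2$ apart, so one solution is shared by at most $27$ of them. Theorem~\ref{th:count}, applied in degree $2p+1$ to the levels $\pm\ell$, gives
\[
\tfrac3{16}\,\E_\sigma T_\eta\leq27\cdot4d\,(2p+1)\,.
\]
Summing over $\eta$ yields $O(d\log^2n)$.

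These bounds do not depend on the choices made at the beginning of the proof. So every run terminates, and the first statement holds. For the second, extend $T$ by $0$ on non-regular programs. Flip invariance gives $\E\,T=2^{-n}\,\E\bigl[|\Reg|\,\E_\sigma T\bigr]$, while $2^{-n}\,\E|\Reg|$ is the probability of regularity.
\end{proof}

\begin{example}\label{ex:sharp}
Let $n\geq2d$. Minimize $\sum_{i\leq d}\tau^ix_{2i}+\sum_{j>2d}x_j$ subject to $x\geq0$ and $x_{2i-1}+x_{2i}=1$ for $i\leq d$. By~\eqref{eq:central}, the coordinate $x^\sigma_{2i}(\mu)$ is a root of $ay^2-(a+2)y+1$, where $a=\tau^i/\mu$. Coordinate $2i$ of $\mathcal C_\sigma(\lambda)$ is therefore $\min(0,\lambda-i)$ or $\max(0,\lambda-i)$. So every $\mathcal C_\sigma$ has at least $d+1$ pieces.

A tropical step moves $\xi$ by the decrease of $\log\mu$ along a $0/1$ direction, up to a bounded error. For large $\tau$, no step can thus cover one of the ranges $\tau^{i-1/4}\leq\mu\leq\tau^{i+1/4}$. Hence $T\geq d/2$ for every $\sigma\in\Reg$.
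\end{example}

\subsection{Starting from scratch}

We now drop the starting point and the regularity condition, and use the inequality form of~\cite{AKS87,ABG14}. The problem is to minimize $c^\top x$ subject to $x\geq0$ and $Ax+b\geq0$. In this subsection, $n$ is the total number of rows and columns of $A$, and the entries of $A$ are integers of absolute value at most $U\geq1$. The optimality conditions read
\[
z\geq0\,,\quad w=Mz+q\geq0\,,\quad z\circ w=0\,,\qquad\text{where}\quad
M=\begin{pmatrix}0&-A^\top\\A&0\end{pmatrix},\quad q=\begin{pmatrix}c\\b\end{pmatrix}.
\]
A flip replaces $(M,q)$ by $(DMD,Dq)$, with $D=\diag(\sigma)$.

For $\epsilon>0$ and $r\in\R^n$, the problem with data $(M+\epsilon I,r)$ has a unique solution, because its matrix is positive definite~\cite{CPS92}. A \emph{basis} $B\subset[n]$ sets $w_i=0$ on $B$ and $z_i=0$ outside $B$. The other $n$ variables are called \emph{basic}, and they are linearly independent linear forms in $r$. A \emph{pivot} adds an index to $B$ or removes one.

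The algorithm draws a standard Gaussian vector $g$ and sets $r=g$. The basis $\{i:g_i<0\}$ is feasible for large $\epsilon$. In a first stage, $\epsilon$ decreases from $+\infty$ to $0$. In a second stage, $\epsilon$ is kept as a positive infinitesimal, and $r$ moves along the segment from $g$ to $q$. Whenever a basic variable is about to become negative, we pivot on its index. Each pivot is located by comparing real roots of at most $n$ polynomials of degree at most $n$.

The outcome is the solution $z(\epsilon)$ for $r=q$ and all small $\epsilon$. If it is bounded, its limit is an optimal pair. If not, there is no optimal pair $z^*$. Indeed, complementarity and skew-symmetry would give $\epsilon\,z(\epsilon)^\top(z(\epsilon)-z^*)\leq0$, and so $\norm{z(\epsilon)}\leq\norm{z^*}$.

\begin{theorem}\label{th:scratch}
Under every flip invariant distribution of such programs, the expected number of pivots is $O\bigl(n^{3/2}\sqrt{\log(nU)}\bigr)$.
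\end{theorem}

\begin{proof}
Almost surely, two basic variables of one basis never vanish together before the end of the second stage. In the first stage, this would put $g$ in a one-parameter family of subspaces of codimension $2$. In the second, it would impose a non-trivial linear equation on $g$. So, when the basic variable of index $i$ vanishes, the solution has exactly two bases, which differ by $i$. By continuity, one of them remains feasible, and the algorithm is well defined.

Fix $(M,q)$ and take $\sigma$ uniform in $\{\pm1\}^n$. Write the random vector of the flipped run as $Dg$, with $g$ Gaussian and independent of $\sigma$. The flip then multiplies the $j$-th basic variable of each basis by $\sigma_j$. A pivot occurs at a zero of $z_i$ for a basis $B\ni i$ whose other basic variables are positive. For a given zero, this happens for two of the $2^n$ flips. There are $n2^{n-1}$ pairs $(B,i)$ with $i\in B$. It thus suffices to show that, for each pair, $z_i$ has $O(\sqrt{n\log(nU)})$ zeros in expectation.

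There is at most one zero in the second stage. In the first, $z_i=-\rho^\top g_B$, where $\rho:=(\epsilon I-S)^{-1}\one_{\{i\}}$ and $S:=M_{B\times B}$. By the formula of Edelman and Kostlan~\cite{EK95}, the expected number of zeros is $1/\pi$ times the length of the spherical curve $\rho/\norm\rho$.

The non-zero eigenvalues of $S$ have modulus at most $nU$, and their product is a non-zero integer. Hence the sum of $\log_2(nU/|\nu|)$ over these eigenvalues $\nu$ is at most $n\log_2(nU)$. If their moduli meet $k$ of the intervals $(2^{-j-1}nU,2^{-j}nU]$, it follows that $k(k-1)/2\leq n\log_2(nU)$. We show that the length is $O(k+1)$.

The derivative of $\rho$ in $\log\epsilon$ is $-R\rho$, where $R:=\epsilon(\epsilon I-S)^{-1}$. As $S$ is skew-symmetric, $\norm R\leq1$, and the curve has speed at most $1$. The values of $\epsilon$ within a factor $8$ of the $k$ intervals above therefore contribute $O(k)$.

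The other values form at most $k+1$ gaps. In a gap, let $a$ be the largest modulus below $\epsilon$, and $a'$ the smallest one above, with the conventions $0$ and $\infty$ when there is none. Let $\Pi$ be the spectral projector of $S$ for the moduli below $\epsilon$. Then $R-\Pi$ commutes with $\Pi$, and
\[
\norm{R-\Pi}\leq\max(a/\epsilon,\epsilon/a')\leq1/8\,.
\]
The integral of this norm over the gap, in $\log\epsilon$, is at most $1/4$. Define $\varphi\in[0,\pi/2]$ by $\sin\varphi=\norm{\Pi\rho}/\norm\rho$. The speed of the curve is at most $\sin\varphi\cos\varphi+\norm{R-\Pi}$. Either $\sin\varphi\cos\varphi$ vanishes on the whole gap, or $\log\tan\varphi$ has derivative at most $-3/4$. In the latter case, $\sin\varphi\cos\varphi\leq-\frac43\varphi'$, whose integral is at most $2\pi/3$. So each gap contributes $O(1)$.
\end{proof}

\section{Conclusion}

Under flip invariance, the exponentially long central paths of~\cite{ABGJ18} are rare. An average path can be traversed in $O(d\log^2n)$ iterations, which matches the average length of a shadow-vertex path up to logarithmic factors.

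The main remaining question is the initialization. The usual artificial variable is correlated with all the signs, so Theorem~\ref{th:count} does not apply to it. Theorem~\ref{th:scratch} is only a partial substitute, since its pivots are more expensive than simplex pivots and its bound depends on $U$. In particular, it does not improve the bound of~\cite{ABG14} for mean payoff games, whose lifts have very large entries. We do not know whether a comparable homotopy can start from scratch and make subquadratically many steps on average for arbitrary real data.

\end{document}
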